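\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[Joining and decomposing identifiable networks]{Joining and decomposing identifiable reaction networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When two reaction networks are connected by a one-way flow, one would like to read off identifiability of the combined model from that of its parts, and conversely. Gross, Harrington, Meshkat, and Shiu proved a joining theorem for general networks and a two-way theorem for monomolecular networks. We give a short, self-contained proof of both, with no additional hypotheses. A Vandermonde matrix replaces their analysis of walks in trees, and the converse, which they proved by induction and a comparison of coefficients, becomes an inclusion of fibers. Their forward direction relies on an enlarged, recursive definition of identifiability. We also show that the two-way theorem holds for the ordinary determinantal coefficient maps, whereas the general joining theorem needs the enlargement.
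\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Large biological models are usually assembled from small ones. A drug, for instance, moves among several tissues and is then converted into a metabolite, which moves among tissues of its own. Each substance has a model, and material passes from the first model to the second but never back. If the rate constants of each piece can be recovered from data, that is, if each piece is \emph{identifiable}, then one hopes that the same is true of the whole. One may also ask what identifiability of the whole says about the pieces.

These questions were answered by \citet{join}, in an article that we call GHMS, building on work of \citet{MSE}. The answer comes in two steps. First, joining identifiable networks by a one-way flow preserves identifiability when the upstream model is algebraically observable (GHMS, Theorem~3.17). Second, for monomolecular networks joined in a row, observability can be replaced by a condition on the graph, and a converse holds (GHMS, Theorem~3.30). The second theorem rests on the first and carries most of the work. The survey of \citet{survey} refers to GHMS for joined models, and we know of no later proof.

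Here we prove both theorems (Theorems~\ref{thm:join} and~\ref{thm:main}). For the first, we keep the idea of \citet{MSE} and GHMS, which is to treat an observed flow as an input. The savings come in the two long steps that remain.

\begin{itemize}
\item \emph{Observability.} The appendix of GHMS expands a determinant over walks in a tree, orders the vertices by breadth-first search, and shows by induction that one monomial does not cancel. It then proves that the resulting formula for each state involves the output. We write down the eigenvectors of the tree and obtain a Vandermonde matrix (Lemma~\ref{lem:obs}). The further claim about the output is not needed.
\item \emph{The converse.} GHMS argue by induction on the number of networks. They recover the upstream parameters and then extract the downstream coefficients from those of the joined model. We recover nothing. Once the upstream parameters are fixed, each fiber of the downstream coefficient map lies in a fiber of the joined one, and this is the entire argument (Proposition~\ref{prop:decompose}).
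\end{itemize}

Section~\ref{sec:background} fixes the definitions, and Section~\ref{sec:proof} contains the complete proof. Section~\ref{sec:sharper} is a supplement on the role of the recursive definition of identifiability, and it answers Question~3.5 of GHMS. We close with a discussion in Section~\ref{sec:discussion}. Numbered references to GHMS are to the version dated 14 August 2019.

\section{Background}\label{sec:background}

The definitions in this section are those of GHMS, in condensed form.

\subsection{Reaction networks and models}
A \emph{model} $(N,\OO)$ consists of a reaction network $N$, taken with mass-action kinetics, and a nonempty set $\OO$ of measured species. We identify a species $X_k$ with its index $k$ and write $x_k(t)$ for its concentration. The \emph{outputs} are $z_\ell=x_\ell$ for $\ell\in\OO$. The rate of each inflow reaction $0\to X_k$ is a freely chosen function $u_k(t)$, called an \emph{input}, and $X_k$ is then an input species. The rate constants of all other reactions form the parameter vector $\kappa\in\R^r$. \emph{Generic} means outside a proper algebraic subset. We often write $N$ for the model.

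A model is \emph{algebraically observable} if each $x_k$ can be expressed in terms of the parameters, the inputs and outputs, and their derivatives.

\subsection{Combining networks}
Let $N_1$ and $N_2$ have disjoint sets of species. Choose some outflow reactions $X_i\to0$ of $N_1$, and for each of them choose a species $X_{\phi(i)}$ of $N_2$. In $N_1\cup N_2$, replace each chosen outflow by $X_i\to X_{\phi(i)}$, keeping its rate constant $\beta_i$. The resulting network $G$ is the join \emph{via Scenario~2}. In \emph{Scenario~1}, the network $N_2$ is required to contain the inflows $0\to X_{\phi(i)}$, and these are deleted. In both cases the output set of $G$ is $\OO_1\cup\OO_2$, and its parameter vector is $(\alpha,\gamma)$, where $\alpha$ belongs to $N_1$ and $\gamma$ to $N_2$.

A join of $N_1,\dots,N_p$ is a join of $N_1$ with a join of $N_2,\dots,N_p$. It is \emph{in a row} if each new reaction goes from some $N_q$ to $N_{q+1}$. In that case we let $G_q$ denote the corresponding join of $N_1,\dots,N_q$. Thus $G_1=N_1$, $G_p=G$, and $G_q$ is a join of $G_{q-1}$ and $N_q$.

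\subsection{Identifiability}
An \emph{input-output equation} is a polynomial relation over $\R(\kappa)$ among the inputs, the outputs, and their derivatives that holds along all solutions. It is \emph{minimal} if no nonzero input-output equation uses a proper subset of its monomials. A \emph{coefficient map} lists the coefficients of $|\OO|$ minimal, monic, algebraically independent input-output equations.

We call a rational map $c$ \emph{identifying} if, for generic $\kappa$, the fiber $c^{-1}(c(\kappa))$ is a single point (the global case) or finite (the local case). It is equivalent to ask that $c$ be injective (respectively, locally injective) on a dense open set. Each result below has a global and a local version, and we prove the two together.

\begin{definition}[GHMS, Definitions 3.1 and 3.4]\label{def:iden}
A model $(N,\OO)$ is \emph{identifiable} if it has a coefficient map $c$ for which one of the following holds.
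\begin{enumerate}[label=(\Alph*)]
\item The map $c$ is identifying.
\item There are disjoint subvectors $\lambda,\gamma$ of $\kappa$, a set $J$ of species, and a model $N'$ with species $J$, parameters $\gamma$, and outputs $\OO\cap J$, such that:
\begin{enumerate}[label=(\roman*)]
\item when the other parameters are fixed at generic values, $c$ is identifying as a function of $\lambda$;
\item the ODEs of $N$ for the species in $J$ are those of $N'$, with some inputs replaced by nonconstant functions of $\lambda$ and of the inputs and outputs of $N$ and their derivatives;
\item $N'$ is identifiable, or arises from an identifiable model by adding inputs.
\end{enumerate}
\end{enumerate}
\end{definition}

Adding inputs preserves identifiability: in (B), take $\lambda$ empty, let $J$ contain all species, and replace nothing. Note also that GHMS do not require $\lambda$ and $\gamma$ to exhaust $\kappa$.

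\subsection{Monomolecular networks}\label{sec:mono}
A network is \emph{monomolecular} if all its reactions have the form $X_j\to X_k$, $X_j\to0$, or $0\to X_k$. Its ODEs are $x'=Ax+u$, where $u_k=0$ if $X_k$ is not an input species. For $k\ne j$, the entry $A_{kj}$ is the rate constant of $X_j\to X_k$, and column $j$ sums to minus the rate constant of $X_j\to0$. Absent reactions have rate constant $0$. The model is \emph{output connectable} if every species has a directed path to an output. Paths run through species only and may have length zero.

For a species $\ell$, let $H=H_\ell$ be the set of species with a path to $\ell$, and let $A_H$ be the corresponding principal submatrix of $A$. Put
\[
P_\ell(s)=\det(sI-A_H),\qquad Q_{\ell k}(s)=\adj(sI-A_H)_{\ell k},
\]
with $Q_{\ell k}=0$ for $k\notin H$. No species outside $H$ feeds into $H$, so $(\partial I-A_H)x_H=u_H$, where $\partial=d/dt$. Multiplying by the adjugate gives the \emph{determinantal equations}
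\begin{equation}\label{eq:det}
P_\ell(\partial)\,z_\ell~=~\sum_{k\text{ input}}Q_{\ell k}(\partial)\,u_k\qquad(\ell\in\OO)
\end{equation}
of \citet{MSE} and \citet{submodel}. We write $d_N$ for the polynomial map that lists their coefficients. GHMS admit $d_N$ as a coefficient map by convention; Remark~\ref{rmk:minimal} shows that it is one already.

Now let $G$ be the join of monomolecular networks $M$ and $N$ via Scenario~1, over a single reaction $X_i\to X_j$ with rate constant $\beta$. Suppose that $x_i=g$ along solutions of $M$, where $g$ is a $\Q(\alpha)$-linear combination of the inputs and outputs of $M$ and their derivatives. The \emph{substituted equations} of $G$ are the equations~\eqref{eq:det} of $M$, together with those of $N$ in which $u_j$ is replaced by $\beta g$.

GHMS call a model \emph{identifiable after substitution} if it is identifiable whether minimal, determinantal, or substituted equations are used. Like them, we use only two consequences of this condition: the model is identifiable and, if it is a join, the coefficients of its substituted equations form an identifying map.

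\begin{eg}[cf.\ GHMS, Example 3.26]\label{eg:running}
Let $M=\{0\to X_1\rightleftarrows X_2\to0\}$ have output $X_1$ and rate constants $a,b,\beta$ for $X_1\to X_2$, $X_2\to X_1$, $X_2\to0$. Let $N=\{0\to X_3\to0\}$ have output $X_3$ and rate constant $\gamma$. Join them over $X_2\to X_3$. Since $x_2=(z_1'+az_1-u_1)/b$, the substituted equation for $z_3$ is
\[
z_3'+\gamma z_3~=~\tfrac{\beta}{b}\,(z_1'+az_1-u_1).
\]
\end{eg}

\section{Identifiability of joined networks}\label{sec:proof}

\subsection{Observability}
That output connectable models are generically observable is classical \citep{GC}, but we need not quote this fact. In the proof below, the restriction to a spanning tree is taken from GHMS. Testing observability on eigenvectors is standard \citep{Hautus}, and related arguments for weighted Laplacians appear, for example, in \citet{PM}.

\begin{lemma}\label{lem:obs}
Let $\ell$ be an output of a monomolecular model, let $H=H_\ell$, and let $h=|H|$. The matrix $K$ with rows $e_\ell^TA_H^k$, for $0\le k<h$, is invertible over $\Q(\kappa)$. Consequently, each $x_j$ with $j\in H$ is a $\Q(\kappa)$-linear combination of $z_\ell$, the inputs, and their derivatives. In particular, output connectable models are algebraically observable.
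\end{lemma}

\begin{proof}
As $\det K$ is a polynomial in $\kappa$, it suffices to find one $\kappa$ at which it is nonzero. For each $j\in H\setminus\{\ell\}$, choose the first reaction on a shortest path from $j$ to $\ell$. These reactions form a tree directed toward $\ell$. Give them distinct positive rate constants $a_j$, put $a_\ell=0$, and set all other rate constants to $0$.

For $j\in H$, let $j=j_0\to\dots\to j_m=\ell$ be the path in the tree. Define a vector $w$ supported on this path by
\[
w_{j_0}=1,\qquad (a_{j_t}-a_j)\,w_{j_t}=a_{j_{t-1}}\,w_{j_{t-1}}\quad(1\le t\le m).
\]
These equations say that $A_Hw=-a_jw$, and they show that $w_\ell\ne0$. Hence
\[
Kw~=~w_\ell\,\bigl(1,\,-a_j,\,\dots,\,(-a_j)^{h-1}\bigr)^T.
\]
So the image of $K$ contains all $h$ columns of a Vandermonde matrix with distinct nodes $-a_j$, and $K$ is invertible.

Finally, differentiating $z_\ell=e_\ell^Tx_H$ gives
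\begin{equation}\label{eq:K}
(z_\ell,z_\ell',\dots,z_\ell^{(h-1)})^T~=~Kx_H+(\text{terms linear in the inputs and their derivatives}),
\end{equation}
which we solve for $x_H$.
\end{proof}

\begin{rmk}\label{rmk:minimal}
By~\eqref{eq:K}, no nonzero linear relation holds among $z_\ell,\dots,z_\ell^{(h-1)}$, the inputs, and the derivatives of the inputs. An input-output equation that uses only monomials of~\eqref{eq:det} is therefore a multiple of~\eqref{eq:det}. So the determinantal equations are minimal. They are monic and involve distinct outputs, so $d_N$ is a coefficient map.
\end{rmk}

\subsection{Joining by replacing reactions}

\begin{theorem}[GHMS, Theorem 3.17]\label{thm:join}
Let $G$ be a join of reaction networks $N_1$ and $N_2$ via Scenario~1 or~2. If $N_1$ is algebraically observable and both $N_1$ and $N_2$ are identifiable, then $G$ is identifiable.
\end{theorem}

\begin{proof}
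A Scenario~2 join is obtained by adding to $N_2$ any missing inflows $0\to X_{\phi(i)}$, joining via Scenario~1, and then restoring the inflows that $N_2$ had originally. Adding inputs preserves identifiability, so we may assume Scenario~1.

The ODEs of $N_1$ appear unchanged in $G$. Hence any coefficient map $c_1$ of $N_1$ is part of a coefficient map $c$ of $G$: for each $\ell\in\OO_2$, adjoin a monic equation in $z_\ell$ and the inputs with as few terms as possible. (Such equations exist because, if $G$ has $n$ species, then $z_\ell,\dots,z_\ell^{(n)}$ are $n+1$ polynomials in the $n$ concentrations.)

Suppose that $c_1$ satisfies (A). We verify (B) for $G$ with $\lambda=\alpha$ and $N'=N_2$. Condition (i) holds because $c$ contains $c_1$, and (iii) is assumed. The ODEs of $G$ for the species of $N_2$ are those of $N_2$ with each deleted input $u_j$ replaced by $\sum_{\phi(i)=j}\beta_ix_i$. By observability, this sum is a function of $\alpha$ and of the inputs and outputs of $N_1$ and their derivatives. This is (ii).

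If instead $c_1$ satisfies (B), then the same $\lambda,\gamma,J,N'$ verify (B) for $G$, since $G$ retains the ODEs, inputs, and outputs of $N_1$, and $c$ contains $c_1$.
\end{proof}

\begin{corollary}[GHMS, Theorem 3.25]\label{cor:join}
Let $G$ be a join of identifiable monomolecular models $N_1,\dots,N_p$ via Scenario~1 or~2. If $N_1,\dots,N_{p-1}$ are output connectable, then $G$ is identifiable.
\end{corollary}

\begin{proof}
Starting from $N_p$, attach $N_{p-1},\dots,N_1$ in turn, and apply Lemma~\ref{lem:obs} and Theorem~\ref{thm:join} at each step.
\end{proof}

\subsection{Decomposing monomolecular networks}
The next result does not assume that the upstream model is identifiable.

\begin{proposition}\label{prop:decompose}
Let $G$ be the join of monomolecular networks $M$ and $N$ via Scenario~1 over a single reaction. If the coefficients of substituted equations for $G$ form an identifying map $c$, then $d_N$ is identifying.
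\end{proposition}

\begin{proof}
The equations of $M$ and the expression $\beta g$ involve no parameters other than $\alpha$. So $c(\alpha,\gamma)$ depends on $\gamma$ only through $d_N(\gamma)$, which means that
\begin{equation}\label{eq:fibers}
\{\alpha\}\times d_N^{-1}\bigl(d_N(\gamma)\bigr)~\subseteq~c^{-1}\bigl(c(\alpha,\gamma)\bigr).
\end{equation}
Fix a generic $\alpha$. For generic $\gamma$, the right side is a single point (respectively, finite), and hence so is the left side.
\end{proof}

We can now prove the two-way theorem.

\begin{theorem}[GHMS, Theorem 3.30]\label{thm:main}
Let $G$ be a join in a row, via Scenario~1, of monomolecular models $(N_1,\OO_1),\dots,(N_p,\OO_p)$ with pairwise disjoint sets of species. Suppose that:
\begin{enumerate}
\item consecutive networks are joined over a single reaction;
\item each $N_q$ has an input;
\item each output of each $N_q$ is reachable in $N_q$ from an input species;
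\item for each $q<p$, some output in $\OO_q$ is reachable in $G$ from all species of $N_1,\dots,N_q$;
\item $G_1,\dots,G_{p-1}$ are identifiable after substitution.
\end{enumerate}
If $N_2,\dots,N_p$ are identifiable, then so is $G$. Conversely, if $G$ is identifiable after substitution, then $N_2,\dots,N_p$ are identifiable.
\end{theorem}

\begin{proof}
A path that leaves $N_q$ never returns to it. So (4) implies that $N_q$ and $G_q$ are output connectable for all $q<p$. By (5), $N_1=G_1$ is identifiable, and the first assertion follows from Corollary~\ref{cor:join}.

For the converse, let $2\le q\le p$. By Lemma~\ref{lem:obs}, the join $G_q$ of $G_{q-1}$ and $N_q$ has substituted equations. By hypothesis, their coefficients form an identifying map. Proposition~\ref{prop:decompose} shows that $d_{N_q}$ is identifying, so $N_q$ is identifiable.
\end{proof}

\begin{rmk}
Hypotheses (2) and (3) were not used. The same argument also proves the converse in Theorem~3.35 of GHMS, where strongly connected networks are joined by reactions $X_i\to X_j$ that replace only the inflows $0\to X_j$. There $G_q$ is the Scenario~1 join of $G_{q-1}\cup\{X_i\to0\}$ and $N_q$, so Proposition~\ref{prop:decompose} applies directly.
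\end{rmk}

\section{Joining without the recursive definition}\label{sec:sharper}

Both here and in GHMS, the forward direction of Theorem~\ref{thm:main} is obtained through clause (B) of Definition~\ref{def:iden}. It therefore does not say that any coefficient map of $G$ is identifying. In this section we prove a version that does (Theorem~\ref{thm:sharper}). Its proof uses neither observability nor substitution.

\subsection{Monomolecular networks}
The first lemma is a form of the familiar rule that transfer functions multiply in series.

\begin{lemma}\label{lem:product}
Let $G$ be the join of monomolecular networks $M$ and $N$ via Scenario~1 over a single reaction $X_i\to X_j$. Then $d_G(\alpha,\gamma)$ contains $d_M(\alpha)$, and it depends on $\gamma$ only through $d_N(\gamma)$. If $X_i$ is reachable in $M$ from an input species, then for each generic $\alpha$ the value $d_G(\alpha,\gamma)$ determines $d_N(\gamma)$.
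\end{lemma}

\begin{proof}
Joining does not change equation~\eqref{eq:det} for an output of $M$, nor for an output of $N$ that is not reachable from $j$. For any other output $\ell$, we have $H^G_\ell=H^M_i\cup H^N_\ell$. The matrix of $G$ on this set is block triangular, with off-diagonal block $\beta e_je_i^T$. Taking the determinant and the inverse of $sI-A_{H^G_\ell}$ by blocks gives
\[
P^G_\ell=P^M_i\,P^N_\ell,\qquad
Q^G_{\ell k}=\begin{cases}
P^M_i\,Q^N_{\ell k}&\text{if $k$ is a species of $N$},\\
\beta\,Q^M_{ik}\,Q^N_{\ell j}&\text{if $k$ is a species of $M$}.
\end{cases}
\]
This proves the first assertion.

Suppose that a shortest path in $M$ from an input $k$ to $i$ has length $m$, and let $A$ be the matrix of $M$. Then $(A^m)_{ik}$ is the sum of the monomials of all such paths, so it is nonzero. It is also the coefficient of $s^{-m-1}$ in the expansion of $Q^M_{ik}/P^M_i$ at infinity. Hence $\beta Q^M_{ik}\ne0$ for generic $\alpha$. Dividing the displayed polynomials by $\beta Q^M_{ik}$ or by the monic polynomial $P^M_i$ recovers $d_N(\gamma)$.
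\end{proof}

Theorem~\ref{thm:main} does not assume that $X_i$ is reachable from an input. This turns out to be automatic, by a rescaling of the kind studied by \citet{MS}.

\begin{lemma}\label{lem:leak}
Let $M$ be an output connectable monomolecular model in which every output is reachable from an input species. If $d_M$ is identifying, then every species with an outflow is reachable from an input species.
\end{lemma}

\begin{proof}
Let $U$ be the set of species not reachable from any input species, and suppose that some $i\in U$ has an outflow. Choose a nonzero vector $v$, supported on $U$, that solves the $|U|-1$ equations $(v^TA)_m=0$ for $m\in U\setminus\{i\}$. No species outside $U$ feeds into $U$, so in fact $(v^TA)_m=0$ for all $m\ne i$.

For small $t$, put $D=I+t\diag(v)$. The matrix $DAD^{-1}$ has the same zero pattern as $A$. Its column sums are the entries of $(\mathbf 1^TA+t\,v^TA)D^{-1}$, which vanish at all species without an outflow. So $DAD^{-1}$ is the matrix of $M$ at some parameter vector $\alpha(t)$. As $U$ contains no input or output, conjugation by $D$ does not change the polynomials in~\eqref{eq:det}. Thus $d_M(\alpha(t))$ is constant.

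A path from the support of $v$ to an output contains a reaction $X_m\to X_k$ with $v_m\ne0=v_k$. Its rate constant in $\alpha(t)$ is $A_{km}/(1+tv_m)$, which varies with $t$ whenever $A_{km}\neq0$. So the generic fiber of $d_M$ is infinite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sharper}
Let $G$ be as in Theorem~\ref{thm:main}, with (5) replaced by the assumption that $d_{G_1},\dots,d_{G_{p-1}}$ are identifying. Then $d_G$ is identifying if and only if $d_{N_2},\dots,d_{N_p}$ are.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:product}, the inclusion~\eqref{eq:fibers} holds with $c=d_{G_q}$ and $N=N_q$. This proves ``only if''.

For ``if'', attach $N_{p-1},\dots,N_1$ to $N_p$ in turn. At each step we join $M=N_q$ to a model $N$, where $d_M$ and, by induction, $d_N$ are identifying. By (3), (4), and Lemma~\ref{lem:leak}, all of Lemma~\ref{lem:product} applies. So if $d_M$ is injective on a set $V$ of generic parameter vectors and $d_N$ is injective on a set $W$, then the determinantal map of the join is injective on $V\times W$. Take $V$ and $W$ to be dense open sets in the global case, and small neighborhoods of generic points in the local case.
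\end{proof}

\begin{eg}[Example~\ref{eg:running}, continued]
The determinantal equation for $z_3$ in the joined model is
\[
\bigl(\partial^2+(a+b+\beta)\partial+a\beta\bigr)(\partial+\gamma)\,z_3~=~a\beta\,u_1.
\]
The equation for $z_1$ determines $a$, $b$, and $\beta$, and division by the first factor then gives $\gamma$.
\end{eg}

\subsection{General networks}
In contrast, Theorem~\ref{thm:join} becomes false if clause (B) is dropped.

\begin{eg}\label{eg:counter}
Let $N_1=\{X_1\to0\}$ have rate constant $\beta$ and output $X_1$. This model is algebraically observable, and the equation $z_1'+\beta z_1=0$ identifies $\beta$. Let
\[
N_2~=~\Bigl\{0\to X_2\underset{k_2}{\overset{k_1}{\rightleftarrows}}X_3\underset{k_4}{\overset{k_3}{\rightleftarrows}}X_4\Bigr\}
\]
have output $X_2$. Its determinantal equation is $P(\partial)z_2=Q(\partial)u_2$, where $P=s^3+p_2s^2+p_1s$, $Q=s^2+q_1s+q_0$, and
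\[
q_1=k_2+k_3+k_4,\quad q_0=k_2k_4,\quad p_2=k_1+q_1,\quad p_1=q_0+k_1(k_3+k_4).
\]
These coefficients determine $k_1$, $k_3+k_4$, $k_2$, and $k_4$ in turn. So both models satisfy (A) globally, and their Scenario~1 join $G$ over $X_1\to X_2$ is identifiable by Theorem~\ref{thm:join}.

In $G$, however, we have
\[
z_1'=-\beta z_1,\qquad P(\partial)z_2=\beta\,Q(-\beta)\,z_1.
\]
These equations rewrite every monomial in the outputs and their derivatives as a polynomial in $z_1,z_2,z_2',z_2''$ over the field $L=\R(\beta,p_1,p_2,Q(-\beta))$. The quantities $z_1,z_2,z_2',z_2''$ are independent linear forms in $x_1,\dots,x_4$, so they satisfy no polynomial relation. A minimal equation is, up to scale, the only linear relation among its monomials. If it is monic, its coefficients therefore lie in $L$. But $L$ has transcendence degree at most $4$ over $\R$, while $G$ has five parameters. Hence no coefficient map of $G$ is identifying, even locally.
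\end{eg}

Question~3.5 of GHMS asks whether some model satisfies (B) but not (A). Example~\ref{eg:counter} shows that the answer is yes.

\section{Discussion}\label{sec:discussion}

The two directions of Theorem~\ref{thm:main} have different explanations. Decomposing is easy because feeding a network from upstream reveals no more about its parameters than feeding it with a freely chosen input. Joining depends on the flow. Clause (B) asks only that the flow be known, and Lemma~\ref{lem:obs} provides this. For a coefficient map to be identifying, the flow must also be sufficiently varied. In Theorem~\ref{thm:sharper} it is driven by an input, whereas in Example~\ref{eg:counter} it is a single exponential.

Theorem~\ref{thm:sharper} is limited to joins over single reactions and to the determinantal equations. For models with several outputs that are not strongly connected, other equations can carry more information \citep[Example~3.4]{PS}. This suggests the following problem.

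\begin{prob}
Let two monomolecular models that satisfy (A) be joined over several reactions. Find conditions on the graph under which the join satisfies (A).
\end{prob}

\end{document}
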